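\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Closure and extension of the difference-differential equations for the moments of Bethe ansatz solvable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Bethe ansatz solvable models with one Fermi sea, consecutive moments of the quasimomentum distribution are linked by a difference-differential equation. That equation takes the ground-state energy as an input, and at weak coupling it leaves one constant per moment undetermined. Here we extend it and close it. First, we derive its analog for any number of species and Fermi points. The coefficients are rational in the second derivatives of the energy and satisfy the associativity equations. Next, for the Lieb-Liniger model and the attractive Yang-Gaudin Fermi gas, we show that the density of holes provides a second solution of the equation. This yields a sum rule that characterizes all the moments, including the energy. At weak coupling we obtain a residue identity. Given the series for the energy, it fixes all the missing constants, which until now required a separate asymptotic calculation for each moment. Finally, we prove that at nonzero temperature the moments obey no kernel-independent differential equation in the chemical potential and the temperature.
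\end{abstract}
\maketitle

\section{Introduction}

The Bethe ansatz reduces the ground state of many one-dimensional systems to linear integral equations for the distribution of quasimomenta. The best known examples are the Lieb-Liniger Bose gas \cite{LL} and the Yang-Gaudin Fermi gas \cite{GY}. The moments of the distribution are the densities of the conserved charges. The second moment gives the energy, and the higher ones enter the local correlation functions \cite{CSZ,R1}.

Ristivojevic \cite{R1,R2} showed that the moments are not independent. Let $q_l$ be the $l$th moment divided by $l!$, and let $n=q_0$. For one species filling a symmetric interval, and for any smooth even kernel,
\begin{equation}\label{old}
n\,\frac{\partial^2q_{l+2}}{\partial n^2}=q_l\,\frac{\partial^2q_2}{\partial n^2}.
\end{equation}
Related differential equations have since been used to construct the trans-series of relativistic models \cite{BBV} and of the Lieb-Liniger model \cite{BBMPV}. A recent review is Ref.~\cite{Rrev}.

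Three problems have remained. First, Eq.~(\ref{old}) concerns a single Fermi sea. It does not cover nested models with several seas or excited states such as split seas \cite{FEC}. Second, it does not determine the weak-coupling series of the moments completely. In the Lieb-Liniger model, the coefficient $a^{(2l)}_{2l}$ of the term linear in $n$ drops out of the recursion for every $l$. The values for $l=2,3$ were found in Ref.~\cite{R1} by going back to the integral equation. The same obstacle is met in Ref.~\cite{BBMPV}, where one constant per moment is taken from Volin's matching algorithm \cite{Volin}. Third, Refs.~\cite{R1,R2} ask whether the method extends to thermal states.

The goal of this paper is to address these three problems. The generalization of Eq.~(\ref{old}) is Eq.~(\ref{closed}) below. The missing constants follow from the statement that, for $\Phi=\sum_lq_{2l}z^{2l}$ in the Lieb-Liniger model with coupling $c$,
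\begin{equation}\label{intro}
\text{the coefficient of $1/n$ in the large-$n$ series of $\Phi^{-2}$ equals }-z\sin(cz).
\end{equation}
For thermal states the answer is negative, in a sense made precise in Sec.~\ref{sec:T}.

Several of our tools are classical. The link between integral equations with a difference kernel and the spectral theory of strings is due to Krein \cite{Krein}. The quadratic identity for the dressed phase shifts is known from Refs.~\cite{KS,EC}, and the Fermi points are the usual variables of zero-entropy hydrodynamics \cite{DDKY}. The geometric structure found in Sec.~\ref{sec:general} is that of Refs.~\cite{Tsarev,Dubrovin}, and linear integral equations are known to generate it \cite{Zakharov}. To our knowledge, Eq.~(\ref{closed}) for the moments, the identity (\ref{intro}), and the result of Sec.~\ref{sec:T} are new.

The presentation proceeds as follows. Section~\ref{sec:general} contains the general formalism. In Sec.~\ref{sec:sum} we return to a single sea and derive the sum rule. Weak interactions are studied in Sec.~\ref{sec:weak} and nonzero temperatures in Sec.~\ref{sec:T}. Section~\ref{sec:disc} discusses the results and their limits. Two proofs are placed in Appendices~\ref{appA} and \ref{appB}.

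\section{General results}\label{sec:general}

We denote by $x=(k,a)$ the quasimomentum $k$ of a particle of species $a$. An integral over $x$ includes the sum over species, and in this section a prime is the derivative with respect to $k$. The phase shifts are smooth functions $\theta(x,x')=\theta_{ab}(k-k')=-\theta(x',x)$, so that the kernel $\theta'(x,x')$ is symmetric.

The state is specified by an occupation $\vartheta(x)$ that vanishes at large $|k|$ and is constant between $M$ Fermi points $x_i=(Q_i,a_i)$. At $x_i$ it drops by $s_i\neq0$. For filled intervals, $s_i=1$ at right edges and $s_i=-1$ at left edges. Consider the operator
\begin{equation}\label{F}
\mathcal F[f](x)=f(x)+\frac1{2\pi}\int dx'\,\theta'(x,x')\vartheta(x')f(x').
\end{equation}
We assume that it is invertible and write $\tilde f=\mathcal F^{-1}[f]$. The density of states is $\rho=\tilde\sigma/2\pi$, where $\sigma_ak$ is the bare momentum of species $a$. For example, the repulsive Yang-Gaudin gas at finite magnetization has $\sigma=(1,0)$ and $M=4$. We also assume that the edge values $\varrho_i=\tilde\sigma(x_i)$ are nonzero.

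Since the kernel is symmetric, so is the form
\begin{equation}
\langle f,g\rangle=\int dx\,\vartheta(x)f(x)\tilde g(x).
\end{equation}
The density of the charge with a smooth one-particle eigenvalue $h$, and the moments, are
\begin{equation}
q[h]=\frac{\langle h,\sigma\rangle}{2\pi},\qquad q_l=q[\sigma k^l/l!].
\end{equation}
We refer to $q_2$ as the energy. Possible binding energies are linear in the particle numbers and will play no role.

\subsection{Dressed momenta of the Fermi points}

Let $u_i(x)=\theta(x,x_i)/2\pi$. Evaluating $\mathcal F[\tilde f]=f$ at $x_i$ gives
\begin{equation}\label{id1}
\langle u_i',f\rangle=f(x_i)-\tilde f(x_i).
\end{equation}
Differentiating the same equation at fixed $f$ gives $\partial\tilde f/\partial Q_i=-s_i\tilde f(x_i)\mathcal F^{-1}[u_i']$. Together with Eq.~(\ref{id1}), this leads to
\begin{equation}\label{id2}
\frac{\partial}{\partial Q_i}\langle f,g\rangle=s_i\tilde f(x_i)\tilde g(x_i).
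\end{equation}
A common shift of all the $Q_i$ is equivalent to a shift of the arguments of $f$ and $g$. Therefore
\begin{equation}\label{id3}
\langle f',g\rangle+\langle f,g'\rangle=\sum_\nu s_\nu\tilde f(x_\nu)\tilde g(x_\nu).
\end{equation}

We now introduce
\begin{equation}
\phi_{\nu i}=\frac{\delta_{\nu i}}{s_i}+\tilde u_i(x_\nu),\qquad y_i[h]=h(x_i)+\langle u_i,h'\rangle .
\end{equation}
Equations (\ref{id1}) and (\ref{id3}) give the first of the relations
\begin{equation}\label{y}
y_i[h]=\sum_\nu s_\nu\phi_{\nu i}\,\tilde h(x_\nu),\qquad
\frac{\partial y_i[h]}{\partial Q_\nu}=s_\nu\phi_{\nu i}\,\widetilde{h'}(x_\nu).
\end{equation}
The second follows from Eqs.~(\ref{id1}) and (\ref{id2}) and from $\partial u_i/\partial Q_i=-u_i'$. For $h=u_j$ we have $y_i[u_j]=u_j(x_i)+u_i(x_j)-\tilde u_i(x_j)=-\tilde u_i(x_j)$. The first relation in Eq.~(\ref{y}) then becomes the known identity \cite{KS,EC}
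\begin{equation}\label{orth}
\sum_\nu s_\nu\phi_{\nu i}\phi_{\nu j}=\frac{\delta_{ij}}{s_i}.
\end{equation}
With $s=\mathrm{diag}(s_i)$, it says that the matrix $U=\phi s$ has the inverse $U^{-1}=\phi^Ts$.

The quantity $y_i[\sigma k]$ is the dressed momentum of the $i$th Fermi point, that is, $2\pi$ times its Bethe quantum number per unit length. We take $t_i=s_iy_i[\sigma k]$ as the variables that replace the density. By Eqs.~(\ref{y}) and (\ref{orth}) they are local coordinates, with
\begin{equation}\label{dt}
\frac{\partial}{\partial t_i}=\sum_\nu\frac{\phi_{\nu i}}{\varrho_\nu}\frac{\partial}{\partial Q_\nu}.
\end{equation}

\subsection{Connection between consecutive moments}

Applying Eq.~(\ref{dt}) once and twice to $q[h]$, and using Eqs.~(\ref{id2}) and (\ref{y}), we find
\begin{equation}\label{grad}
2\pi\frac{\partial q[h]}{\partial t_i}=y_i[h],\qquad
2\pi\frac{\partial^2q[h]}{\partial t_i\partial t_j}=\sum_\nu s_\nu\phi_{\nu i}\phi_{\nu j}\frac{\widetilde{h'}(x_\nu)}{\varrho_\nu}.
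\end{equation}
The first relation in Eq.~(\ref{y}) inverts to $\widetilde{h'}(x_\nu)=(Uy[h'])_\nu$. Hence
\begin{equation}\label{rec}
\frac{\partial^2q[h]}{\partial t_i\partial t_j}=\sum_rC_{ijr}\,s_r\frac{\partial q[h']}{\partial t_r},\qquad
C_{ijr}=\sum_\nu\frac{s_\nu\phi_{\nu i}\phi_{\nu j}\phi_{\nu r}}{\varrho_\nu}.
\end{equation}
For $h=\sigma k^{l+1}/(l+1)!$ this connects $q_{l+1}$ with $q_l$, and the coefficients do not depend on $l$.

It remains to eliminate the integral equation from $C_{ijr}$. Define the matrix $X_{ij}[h]=2\pi s_j\,\partial^2q[h]/\partial t_i\partial t_j$. We write $X_l$ and $y_l$ for the matrix $X[h]$ and the vector $y[h]$ at $h=\sigma k^l/l!$. Equation (\ref{grad}) states that
\begin{equation}
X[h]=U^{-1}\,\mathrm{diag}\bigl(\widetilde{h'}(x_\nu)/\varrho_\nu\bigr)\,U .
\end{equation}
All these matrices therefore commute with $V=X_2$, whose eigenvalues are the Fermi velocities $v_\nu=\widetilde{\sigma k}(x_\nu)/\varrho_\nu$. The vector $y_0=(\sigma_{a_1},\dots,\sigma_{a_M})^T$ is constant, and $(Uy_0)_\nu=\varrho_\nu$. Consequently $X[h]y_0=y[h']$, and so $X[h]V^jy_0=V^jy[h']$ for every $j$.

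The matrix with columns $V^jy_0$, $0\le j<M$, is $U^{-1}\mathrm{diag}(\varrho_\nu)$ times the Vandermonde matrix of the velocities. Whenever the velocities are distinct, we obtain
\begin{equation}\label{closed}
X_{l+1}=\bigl(y_l,Vy_l,\dots,V^{M-1}y_l\bigr)\bigl(y_0,Vy_0,\dots,V^{M-1}y_0\bigr)^{-1}.
\end{equation}
Equation (\ref{closed}) is the difference-differential equation for any number of species and Fermi points. It expresses all second derivatives of $q_{l+1}$ through the first derivatives of $q_l$ and the second derivatives of the energy. The kernel has disappeared. The energy thus determines every moment, once the value and the gradient of that moment are known in one reference state.

The mixed moments require no further integration. By Eqs.~(\ref{y}) and (\ref{orth}), the right-hand side of Eq.~(\ref{id3}) equals $y[f]^Ts\,y[g]$. Iterating this relation gives
\begin{equation}\label{mixed}
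\Bigl\langle\frac{\sigma k^j}{j!},\frac{\sigma k^l}{l!}\Bigr\rangle=\sum_{r=0}^j(-1)^{j+r}\,y_r^Ts\,y_{j+l+1-r},
\end{equation}
which generalizes the formula of Ref.~\cite{R1} for the quantities called $A_{j,l}$ there.

To recover Eq.~(\ref{old}), take one species, $\sigma=1$, and $s=\mathrm{diag}(1,-1)$. Then $n=(t_1+t_2)/2\pi$, and the state is at rest for $t_1=t_2$. For even $l$, parity and Eq.~(\ref{mixed}) at $j=0$ give $s\,y_{l+1}=\pi q_l(1,1)^T$ at rest. The sum of the two components of $X_{l+2}y_1=Vy_{l+1}$ is then Eq.~(\ref{old}).

\subsection{Associativity equations}

Consider the symmetric matrix
\begin{equation}
G_{ij}=\frac{\delta_{ij}Q_i}{s_i}+\langle u_i,u_j\rangle+\frac1{2\pi}\int_0^{Q_i-Q_j}dk\,\theta_{a_ia_j}(k).
\end{equation}
Equations (\ref{id1}) and (\ref{id2}) give $\partial G_{ij}/\partial Q_\nu=s_\nu\phi_{\nu i}\phi_{\nu j}$, and hence $\partial G_{ij}/\partial t_r=C_{ijr}$. Since $C_{ijr}$ is totally symmetric, locally $C_{ijr}=\partial^3\mathcal G/\partial t_i\partial t_j\partial t_r$ for a single function $\mathcal G$. For each $r$, the matrix with entries $C_{ijr}s_j$ is diagonalized by $U$. These matrices therefore commute, which means that
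\begin{equation}\label{wdvv}
\sum_\nu C_{ij\nu}s_\nu C_{\nu rp}=\sum_\nu C_{ip\nu}s_\nu C_{\nu rj}.
\end{equation}
These are the Witten-Dijkgraaf-Verlinde-Verlinde equations for $\mathcal G$, and Eq.~(\ref{rec}) is the associated recursion of Dubrovin \cite{Dubrovin}. For $M=2$ they hold identically, in line with the fact that Eq.~(\ref{old}) places no restriction on the energy. For $M\ge3$ they are nontrivial equations that hold for every kernel.

\section{Sum rule for a single Fermi sea}\label{sec:sum}

We now take one species on the interval $[-Q,Q]$, with $\sigma=1$ and
\begin{equation}\label{kernel}
\theta'(k)=-\frac{2\eta c}{c^2+k^2},\qquad\eta=\pm1 .
\end{equation}
The case $\eta=1$ is the Lieb-Liniger model. The case $\eta=-1$ is the attractive spin-balanced Yang-Gaudin gas, where $n$ is one quarter of the fermion density. We set $c=1$, so that $\gamma=1/n$ for the bosons and weak coupling corresponds to large $n$.

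Write $\mathcal F=1-\eta\mathcal K$, where $\mathcal K$ has a positive kernel and norm less than one. The expression $2\pi\rho=(1-\mathcal K^2)^{-1}(1+\eta\mathcal K)1$ shows that $\rho>0$ in the sea. Integrating the equation for $\rho$ gives $n\ge Q/2\pi$. With $\varrho=2\pi\rho(Q,Q)$, Eq.~(\ref{id2}) gives $dn/dQ=\varrho^2/\pi$. Thus $n$ runs over $(0,\infty)$.

In terms of the dimensionless moments $e_{2l}$ of Ref.~\cite{R1}, the generating function is
\begin{equation}
\Phi(z,n)=\int_{-Q}^Qdk\,\rho(k,Q)e^{zk}=n\sum_{l\ge0}\frac{(zn)^{2l}}{(2l)!}e_{2l}.
\end{equation}
Equation (\ref{old}) is equivalent to \cite{R1,R2}
\begin{equation}\label{string}
\partial_n^2\Phi=z^2W(n)\Phi,\qquad W=\frac{\partial_n^2q_2}{n}=\frac{\pi^2}{\varrho^4},
\end{equation}
with $\Phi=0$ and $\partial_n\Phi=1$ at $n=0$. This is the equation of a string with mass density $W$. We denote by $\Theta$ its solution with $\Theta=1$ and $\partial_n\Theta=0$ at $n=0$.

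Outside the sea, the integral equation defines $\rho(k,Q)$ as the density of holes. For $z>0$, consider
\begin{equation}
\Psi(z,n)=2\pi z\int_Q^\infty dk\,\rho(k,Q)e^{-zk}.
\end{equation}
Let $\mathcal L=\partial_Q^2-2(\dot\varrho/\varrho)\partial_Q$, where $\dot\varrho=d\varrho/dQ$, so that $\partial_n^2=W\mathcal L$. The distribution obeys $\mathcal L\rho=\partial_k^2\rho$ \cite{PR,R2}. By analyticity in $k$, this holds on the whole real axis. Using $\dot\varrho=2\pi(\partial_k+\partial_Q)\rho|_{k=Q}$, we find
\begin{equation}
\mathcal L\Psi=2\pi z\int_Q^\infty dk\,e^{-zk}\partial_k^2\rho+ze^{-zQ}\bigl(z\varrho+2\pi\partial_k\rho|_{k=Q}\bigr)=z^2\Psi,
\end{equation}
where the last step consists of two partial integrations. Therefore $\Psi$ also solves Eq.~(\ref{string}).

At small $n$ we have $Q=\pi n+O(n^2)$ and $2\pi\rho(k,Q)=1-n\theta'(k)+O(n^2)$. This fixes the initial data of $\Psi$, and we obtain
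\begin{equation}\label{m}
\Psi=\Theta-m(z)\Phi,\qquad m(z)=\pi z-2\eta z\int_0^\infty dk\,\frac{e^{-zk}}{1+k^2}.
\end{equation}
The last integral equals $\mathrm{Ci}(z)\sin z+[\pi/2-\mathrm{Si}(z)]\cos z$. Hence
\begin{equation}\label{b}
m(z)=m_0(z)-b(z)\ln z,\qquad b(z)=2\eta z\sin z,
\end{equation}
with an entire function $m_0$.

Since $|2\pi\rho-1|\le2n$, we have $|\Psi|\le(1+2n)e^{-zQ}$, whereas $\Phi\ge n$. Thus $\Psi/\Phi\to0$ at large $n$. The Wronskian $\Psi\partial_n\Phi-\Phi\partial_n\Psi=1$ then gives
\begin{equation}\label{ratio}
\frac{\Psi(z,n)}{\Phi(z,n)}=\int_n^\infty\frac{dn'}{\Phi(z,n')^2}.
\end{equation}
At small $n$ the left-hand side is $1/n-m(z)+O(n)$. We arrive at the sum rule
\begin{equation}\label{sumrule}
\int_0^\infty d\gamma\left[1-\Bigl(\sum_{l\ge0}\frac{z^{2l}e_{2l}(\gamma)}{(2l)!\,\gamma^{2l}}\Bigr)^{-2}\right]=m(z),\qquad\gamma=\frac1n,
\end{equation}
which holds for every $z>0$.

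By Krein's uniqueness theorem \cite{DM}, a continuous positive density $W$ on the half-line is determined by the function $m(z)=\lim_{n\to\infty}\Theta/\Phi$. The energy is therefore the only input for which the solution of Eq.~(\ref{old}), with the above initial conditions, satisfies Eq.~(\ref{sumrule}). The two equations together characterize all the moments at all couplings.

\section{Moments at weak interactions}\label{sec:weak}

\subsection{Residue identity}

The weak-coupling energy is a power series in $\sqrt\gamma$ for the bosons and in $\gamma$ for the fermions \cite{MR,R3}. We take this published result as our only input and, as in Ref.~\cite{R1}, use it in its twice differentiated form,
\begin{equation}\label{W}
W(n)\sim n^{2\kappa-2}\sum_{j\ge0}w_jn^{-j/2},\qquad w_0>0,\quad n\to\infty .
\end{equation}
Here $\kappa=1/2$ for the bosons and $\kappa=1$ for the fermions, and the series is asymptotic. Nothing is assumed about the higher moments.

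Integrating Eq.~(\ref{string}) order by order in $z^2$ gives series for $\Phi$ and $\Theta$ in powers of $n^{-1/2}$. A priori their coefficients are polynomials in $L=\ln n$. Appendix~\ref{appA} proves that
\begin{equation}\label{logs}
\partial_L\Phi=0,\qquad\partial_L\Theta=\kappa\,b(z)\Phi .
\end{equation}
The idea is that the decaying solution $\Psi$ depends on logarithms only through $\ln(zn^\kappa)$, so that the known $\ln z$ in Eq.~(\ref{b}) dictates the $\ln n$.

The first relation in Eq.~(\ref{logs}) shows that no moment contains logarithms. This property was an ansatz in Refs.~\cite{R1,BBMPV}. The second shows that $\Theta/\Phi-\kappa b\ln n$ is a pure power series. Now $\partial_n(\Theta/\Phi)=-\Phi^{-2}$, and the derivative of a pure power series has no $1/n$ term. Denoting the coefficient of $n^j$ by $[n^j]$, we obtain
\begin{equation}\label{res}
[n^{-1}]\,\Phi(z,n)^{-2}=-2\kappa\eta\,z\sin z ,
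\end{equation}
order by order in $z^2$. For the bosons this is the statement (\ref{intro}).

Equation (\ref{res}) supplies exactly what Eq.~(\ref{old}) lacks. Every formal solution of Eq.~(\ref{string}) is a combination of $\Phi$ and $\Theta$ with coefficients that are series in $z$. By Eq.~(\ref{logs}), those without logarithms are the multiples of $\Phi$. There is therefore a unique solution $\hat\Phi$ without logarithms that satisfies $[n]\hat\Phi=1$, and it depends only on the $w_j$. Writing $\Phi=D(z)\hat\Phi$, with $D(0)=1$, we find
\begin{equation}\label{D}
D(z)^2=-\frac{[n^{-1}]\,\hat\Phi^{-2}}{2\kappa\eta\,z\sin z}.
\end{equation}
The complete series of all the moments now follow from that of the energy by finite algebraic operations.

\subsection{Lieb-Liniger model}

In the notation of Ref.~\cite{R1}, $e_{2l}=\sum_ka_k^{(2l)}\gamma^{l+k/2}$. With $a_j=a_j^{(2)}$ we have $w_j=(j-2)(j-4)a_j/8$, so that $w_0=1$ and $w_2=w_4=0$. The function $D=[n]\Phi$ generates precisely the missing coefficients, and Eq.~(\ref{D}) becomes
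\begin{equation}\label{diag}
\sum_{l\ge0}\frac{a_{2l}^{(2l)}z^{2l}}{(2l)!}=\sqrt{\frac{z}{\sin z}\,S(z)},\qquad S(z)=-\frac{[n^{-1}]\,\hat\Phi^{-2}}{z^2}.
\end{equation}

To evaluate $S$, write $\hat\Phi=n\sum_lf_lz^{2l}$, where $f_l=\sum_kf_{l,k}n^{l-k/2}$ and $f_0=1$. For $l\ge1$, Eq.~(\ref{string}) and the normalization give
\begin{equation}\label{frec}
(2l+2-k)(2l-k)f_{l,k}=4\sum_{j=0}^kw_jf_{l-1,k-j},\qquad
f_{l,2l}=0,\qquad f_{l,2l+2}=-\sum_{j=1}^{2l+2}w_jf_{l,2l+2-j}.
\end{equation}
The last relation is the first one taken at level $l+1$ with $k=2l+2$. The lowest coefficients are listed in Table~\ref{tab}.

At $k=2l+2$ the first relation in Eq.~(\ref{frec}) is a constraint on the $w_j$ \cite{R1,R2}. It is linear in $w_{2l+2}$. The coefficient is positive, because $f_{l',0}>0$ and the factors $(2l'+2-k)(2l'-k)$ are positive for $l'<l$. The even $w_j$ can thus be eliminated, as noted in Ref.~\cite{R2}. For example,
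\begin{equation}
w_6=4w_3^2-\tfrac83w_1w_5,\qquad
w_8=32w_3w_5-\tfrac{416}{75}w_1w_7-\tfrac{64}5w_1^2w_3^2+\tfrac{896}{45}w_1^3w_5 .
\end{equation}

\begin{table}[h]
\caption{The coefficients $f_{l,k}$ obtained from Eq.~(\ref{frec}).\label{tab}}
\begin{ruledtabular}
\begin{tabular}{l|ccccc}
&$k=0$&$k=1$&$k=2$&$k=3$&$k=4$\\ \hline
$l=1$&$\frac12$&$\frac43w_1$&$0$&$-4w_3$&$\frac83w_1w_3$\\
$l=2$&$\frac1{12}$&$\frac{22}{45}w_1$&$\frac23w_1^2$&$-\frac{14}3w_3$&$0$\\
$l=3$&$\frac1{144}$&$\frac{103}{1575}w_1$&$\frac{26}{135}w_1^2$&$\frac8{45}w_1^3-\frac{11}9w_3$&$-\frac{94}{45}w_1w_3$
\end{tabular}
\end{ruledtabular}
\end{table}

Expanding $\hat\Phi^{-2}$ gives $S=1+z^2[n](2f_2-3f_1^2)+z^4[n](4f_1^3-6f_1f_2+2f_3)+\dots$. These two terms can be read off from Table~\ref{tab}. Continuing the recursion to $l=5$, we find
\begin{align}\label{S}
S={}&1-4w_1^2z^2-\frac{112}9w_1w_3z^4+\Bigl(\frac{64}9w_1^3w_3+\frac{287}9w_3^2-\frac{16334}{675}w_1w_5\Bigr)z^6\notag\\
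&+\Bigl(\frac{492172}{6075}w_1^3w_5-\frac{8254}{225}w_1^2w_3^2+\frac{3485}{27}w_3w_5-\frac{2430511}{165375}w_1w_7\Bigr)z^8+O(z^{10}).
\end{align}
With $\zeta_j=\zeta(j)$, the odd coefficients of the energy are \cite{MR,R3}
\begin{gather}
a_1=-\frac4{3\pi},\qquad a_3=\frac{3\zeta_3-4}{8\pi^3},\qquad a_5=-\frac{45\zeta_5-60\zeta_3+32}{1024\pi^5},\notag\\
a_7=-\frac{8505\zeta_7-2520\zeta_5+4368\zeta_3-6048\zeta_3^2-1024}{786432\pi^7}.
\end{gather}
Substitution into Eqs.~(\ref{diag}) and (\ref{S}) yields
\begin{equation}\label{checks}
a_2^{(2)}=\frac16-\frac1{\pi^2},\qquad
a_4^{(4)}=\frac3{20}-\frac1{\pi^2}-\frac{B_4}{6\pi^4},\qquad
a_6^{(6)}=\frac{61}{168}-\frac9{4\pi^2}-\frac{5B_4}{12\pi^4}-\frac{3B_6}{5120\pi^6},
\end{equation}
where $B_4=21\zeta_3-10$ and $B_6=2048+15460\zeta_3-43050\zeta_3^2+122505\zeta_5$. The first value is Popov's coefficient \cite{Popov}, which here follows from $a_0$ and $a_1$ alone. The other two coincide with the values obtained case by case in Ref.~\cite{R1}. They are independent checks of Eq.~(\ref{res}). The next coefficient is
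\begin{align}
a_8^{(8)}={}&\frac{1261}{720}-\frac{61}{6\pi^2}-\frac{7B_4}{4\pi^4}-\frac{7B_6}{2560\pi^6}
-\frac1{\pi^8}\Bigl(\frac{1487}{315}-\frac{4345109}{20480}\zeta_3+\frac{430487}{640}\zeta_3^2\notag\\
&+\frac{3567007}{8192}\zeta_5-\frac{16466625}{8192}\zeta_3\zeta_5+\frac{196871391}{65536}\zeta_7\Bigr).
\end{align}

The results of Ref.~\cite{R1} give $a_k^{(2l)}$ for arbitrary $l$ only when $k\le7$. Equations (\ref{diag}) and (\ref{frec}) remove this restriction. They show that every $a_k^{(2l)}$ is a polynomial with rational coefficients in the numbers $a_j$ with odd $j\le k$.

\subsection{Yang-Gaudin Fermi gas}

For the fermions, the right-hand side of Eq.~(\ref{res}) is $2z\sin z$, and Eq.~(\ref{D}) again fixes all the constants. As a check, write $2q_2=A_3n^3+A_2n^2+A_1n+A_0+O(1/n)$. Then $W=3A_3+A_2/n+O(n^{-4})$, and Eq.~(\ref{string}) gives $[n^2]q_4=(3A_3A_0+A_2A_1)/4$. It follows that
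\begin{equation}
[n^{-1}]\,\Phi^{-2}=-A_2z^2+A_2A_1z^4+O(z^6).
\end{equation}
Equation (\ref{res}) requires $A_2=-2$ and $A_1=1/6$. In units $\hbar=2m=1$, the energy density including the binding energy is $8q_2-n$. With the free value $A_3=4\pi^2/3$ and with $\gamma_F=1/4n$, it equals $(4n)^3(\pi^2/12-\gamma_F/2-\gamma_F^2/12+\dots)$. This is the known expansion \cite{MR}.

\section{Nonzero temperatures}\label{sec:T}

A thermal state has $\vartheta=1/(1+e^\varepsilon)$, where \cite{YY}
\begin{equation}\label{YY}
\varepsilon(k)=\beta k^2-\alpha+\frac1{2\pi}\int dk'\,\theta'(k-k')\ln\bigl(1+e^{-\varepsilon(k')}\bigr).
\end{equation}
Here $\beta=1/T$ and $\alpha=\mu/T$. The pressure divided by the temperature is $\Omega=\int dk\ln(1+e^{-\varepsilon})/2\pi$. It gives $n=\partial_\alpha\Omega$ and $2q_2=-\partial_\beta\Omega$. A thermal analog of Eq.~(\ref{old}) would be a differential equation in $\alpha$ and $\beta$ that relates $\Omega,q_4,q_6,\dots$ and holds for all kernels.

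No such equation exists. Appendix~\ref{appB} proves the following statement.

\emph{Choose any finite set of the quantities $\partial_\alpha^i\partial_\beta^j\Omega$ and $\partial_\alpha^i\partial_\beta^jq_{2l}$, with $i,j\ge0$ and $l\ge2$. Fix $(\alpha,\beta)$ in a dense open subset of the half-plane $\beta>0$ that contains all points with $\alpha<0$. As $\theta'$ varies over small, smooth, even kernels of compact support, the values of the chosen quantities cover an open set.}

They can therefore be varied independently, which excludes linear and nonlinear relations of any order. This is consistent with Sec.~\ref{sec:general}. Equation (\ref{closed}) holds for staircase approximations to a thermal occupation, but it involves one variable for each step.

\section{Discussion}\label{sec:disc}

We have shown that Eq.~(\ref{old}) is the case $M=2$ of a recursion valid for any number of species and Fermi points. For the two standard models with a single sea, the recursion is closed by the sum rule (\ref{sumrule}) at all couplings, and its weak-coupling constants are fixed by the residue identity (\ref{res}).

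The scope of these results should be kept in mind. Sections~\ref{sec:general}, \ref{sec:sum}, and \ref{sec:T} use no asymptotic assumption. Section~\ref{sec:weak} rests on the published form (\ref{W}) of the energy series, which we have not rederived. The odd coefficients $a_j$ remain an input there. They are determined in principle by the sum rule, but we have not extracted them from it. The result of Sec.~\ref{sec:T} excludes relations common to all kernels, and it leaves room for relations special to one model.

A natural next step is to find the analog of the sum rule for several Fermi seas. Another is to extend the residue identity to the exponentially small corrections studied in Ref.~\cite{BBMPV}.

\appendix

\section{Derivation of Eq.~(\ref{logs})}\label{appA}

We expand both sides of $\Psi=\Theta-m\Phi$ at large $n$ with $\xi=zn^\kappa>0$ fixed, and compare the logarithms. Derivatives $\partial_n$ are always taken at fixed $z$.

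\emph{The solutions $\Phi$ and $\Theta$.} Let $Z=\sum_lZ_lz^{2l}$ be either of them. Then $Z_0=n$ or $Z_0=1$, and
\begin{equation}\label{volt}
Z_{l+1}(n)=\int_0^ndn'\,(n-n')W(n')Z_l(n').
\end{equation}
Put $Z_l=n^{2\kappa l+1}g_l$ and fix an integer $N$. By Eq.~(\ref{W}) and induction, for $n\ge1$,
\begin{equation}
g_l=\sum_{j<N}P_{l,j}(L)\,n^{-j/2}+O\bigl(n^{-N/2+1/4}\bigr),
\end{equation}
where the $P_{l,j}$ are polynomials. Let $\|g_l\|$ be the sum of the absolute values of their coefficients and of the best constant in the remainder.

The part $1<n'<n$ of Eq.~(\ref{volt}) is evaluated with
\begin{equation}
\int_1^ndn'\,(n-n')\,n'^{\,a-2}=\frac{n^a}{a(a-1)}-\frac n{a-1}+\frac1a
\end{equation}
and its derivatives with respect to $a$. At large $l$ all the exponents obey $a\ge\kappa l$. No new logarithms are then produced, and the last two terms belong to the remainder. On $0<n'<1$, iteration of Eq.~(\ref{volt}) gives $|Z_l|\le C^l/l!$ for some constant $C$. Enlarging $C$ if necessary, we have $\|g_{l+1}\|\le(C/l)\|g_l\|+C^l/l!$ at large $l$, and so $\|g_l\|\le C_1^l/l!$.

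The series $Z=n\sum_l\xi^{2l}g_l$ can therefore be expanded term by term. The coefficients are polynomial in $L$ and entire in $\xi$. The same estimate applies to $\partial_nZ_{l+1}=\int_0^nWZ_l\,dn'$.

\emph{The solution $\Psi$.} Since $\partial_n\Phi$ increases with $n$, Eq.~(\ref{ratio}) gives $0<\Psi\le1/\partial_n\Phi\le1$. Being bounded and convex, $\Psi$ decreases. Let $Y=-n\,\partial_n\Psi/\Psi$. The function $\psi(\tau)=\Psi(z,n\tau)/\Psi(z,n)$ solves
\begin{equation}
\partial_\tau^2\psi=\xi^2W_n(\tau)\psi,\qquad W_n(\tau)=n^{2-2\kappa}W(n\tau),\qquad\tau\ge1 .
\end{equation}
A partial integration shows that the integral below is finite for this solution and equals $Y$. It is infinite for every growing solution. Hence
\begin{equation}
Y=\min_{\psi(1)=1}\int_1^\infty d\tau\,\bigl[(\partial_\tau\psi)^2+\xi^2W_n\psi^2\bigr].
\end{equation}
By Eq.~(\ref{W}), $W_n=w_0\tau^{2\kappa-2}(1+\delta_n)$, where
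\begin{equation}
\delta_n(\tau)=\sum_{0<j<N}\frac{w_j}{w_0}(n\tau)^{-j/2}+O(n^{-N/2})
\end{equation}
uniformly in $\tau\ge1$. In the Hilbert space defined by the quadratic form at $\delta_n=0$, the perturbation has norm at most $\sup|\delta_n|$. The minimizer and the minimum are thus given by convergent Neumann series in $\delta_n$. It follows that $Y$ has an asymptotic series in powers of $n^{-1/2}$ whose coefficients depend on $\xi$ but not on $L$.

\emph{Comparison.} By the first step and Eq.~(\ref{b}), with $\ln z=\ln\xi-\kappa L$, the functions $\Psi$ and $\partial_n\Psi$ have expansions at fixed $\xi$. Let $\mathcal D$ differentiate these expansions with respect to $L$ at fixed $\xi$ and fixed powers of $n$. We have $n\partial_n\Psi=-Y\Psi$ and $\mathcal DY=0$, so that $n\mathcal D\partial_n\Psi=-Y\mathcal D\Psi$. Eliminating $Y$ gives
\begin{equation}\label{wr}
\{\Psi,\mathcal D\Psi\}=0,\qquad\text{where }\{f,g\}=f\partial_ng-g\partial_nf .
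\end{equation}
Each coefficient in Eq.~(\ref{wr}) is a polynomial in $\ln\xi$ with coefficients entire in $\xi$. The powers of $\ln\xi$ are linearly independent over the entire functions. We may therefore expand in $\xi$ and read Eq.~(\ref{wr}) as an identity of formal series in $z$, with $\ln z$ and $L$ as independent symbols. In this form $\mathcal D=\partial_L-\kappa\partial_{\ln z}$, and
\begin{equation}
\mathcal D\Psi=\Delta_1-m\Delta_2,\qquad\Delta_1=\partial_L\Theta-\kappa b\Phi,\qquad\Delta_2=\partial_L\Phi .
\end{equation}
The symbol $\ln z$ enters only through $m$, and $b\ne0$. The three powers of $m$ in Eq.~(\ref{wr}) must then vanish separately:
\begin{equation}
\{\Theta,\Delta_1\}=0,\qquad\{\Phi,\Delta_2\}=0,\qquad\{\Theta,\Delta_2\}+\{\Phi,\Delta_1\}=0 .
\end{equation}
Applying $\partial_L$ to $\{\Theta,\Phi\}=1$ gives in addition $\{\Theta,\Delta_2\}=\{\Phi,\Delta_1\}$. All four brackets are therefore zero. Since $\Delta=\{\Theta,\Delta\}\Phi-\{\Phi,\Delta\}\Theta$ for any $\Delta$, we conclude that $\Delta_1=\Delta_2=0$. This is Eq.~(\ref{logs}).

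\section{Independence of the thermal moments}\label{appB}

Near $\theta'=0$, the implicit function theorem shows that the solution of Eq.~(\ref{YY}) depends smoothly on $\alpha$, $\beta$, and the kernel. By the inverse function theorem, it suffices to prove that the first variations of the chosen quantities at $\theta'=0$ are linearly independent. The variation of $\Omega$ is
\begin{equation}
\delta\Omega=-\frac1{4\pi^2}\int dk\,dk'\,\theta'(k-k')\,\frac{\ln\bigl(1+e^{\alpha-\beta k'^2}\bigr)}{1+e^{\beta k^2-\alpha}} .
\end{equation}
The variation of $(2l)!\,q_{2l}$ follows by adding $\tau k^{2l}$ to $\beta k^2$ in Eq.~(\ref{YY}) and applying $-\partial_\tau$ at $\tau=0$.

Let $\alpha<0$, and expand the two factors in powers of $e^\alpha$ with summation indices $i,j\ge1$. Put $r=i+j$, $\lambda=ij/r$, $k=\bar k+jx/r$, and $k'=\bar k-ix/r$, so that $ik^2+jk'^2=r\bar k^2+\lambda x^2$. The variations become $\int dx\,\theta'(x)J_l(x)$, with the even functions
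\begin{equation}
J_l(x)=-\frac1{4\pi^2}\sum_{i,j\ge1}\frac{(-1)^re^{r\alpha}}{j}\sqrt{\frac\pi{r\beta}}\;p_l\,e^{-\beta\lambda x^2}.
\end{equation}
The label $l=0$ refers to $\Omega$, with $p_0=1$. For $l\ge2$, $p_l$ is the average of $ik^{2l}+jk'^{2l}$ over $\bar k$ with the weight $e^{-\beta r\bar k^2}$.

For $d\ge1$, the term of order $x^{2d}$ in $p_l$ carries the factor $\lambda(i^{2d-1}+j^{2d-1})/r^{2d-1}$. The ratio that multiplies $\lambda$ is a polynomial in $\lambda/r$, of degree $d-1$ and with constant term one. In the variables $r$, $1/\lambda$, and $\chi=\lambda x^2$, the quantity $p_l$ is therefore a polynomial in $1/\lambda$ of degree $l-1$, with leading coefficient $\chi^l$.

Consider a nontrivial finite linear combination of the derivatives of the $J_l$. It has the form
\begin{equation}\label{dir}
\sum_{i\le j}c_{ij}\,\mathcal P(r,1/\lambda,\lambda x^2)\,e^{-\beta\lambda x^2},
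\end{equation}
where the $c_{ij}$ are nonzero and decay exponentially with $r$. The function $\mathcal P$ is a polynomial in $r^{\pm1}$, $1/\lambda$, and $\chi$. It is not zero. Indeed, take the largest $l$ that occurs and the highest power of $1/\lambda$. In its coefficient, each $\partial_\alpha$ supplies a factor $r$ and each $\partial_\beta$ raises the degree in $\chi$ by one, so that different derivatives cannot cancel.

Suppose that the sum (\ref{dir}) vanishes for all $x$. Since $\lambda$ increases with both $i$ and $j$, its values contain no infinite decreasing sequence. If the total polynomial multiplying some exponential were nonzero, there would be a smallest such $\lambda$. It would be separated by a gap from all larger values and would dominate at large $x$. Hence the total polynomial vanishes for each value of $\lambda$.

For fixed $i$ and sufficiently large $j$, no other pair $i'\le j'$ has the same $\lambda$. To see this, write $1/i'+1/j'=1/i+1/j$. The case $i'<i$ is impossible for $j>i(i-1)$. The case $i'>i$ forces $j'<i(i+1)$, which leaves only finitely many pairs. Thus $\mathcal P(i+j,1/i+1/j,\chi)=0$ for all $\chi$, all $i$, and all large $j$. This implies $\mathcal P=0$, a contradiction.

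The first variations are therefore independent for $\alpha<0$. Independence is equivalent to the nonvanishing of a determinant of their values at suitable points $x$. Such a determinant is real analytic on the half-plane $\beta>0$, so independence holds on a dense open subset of it.

\end{document}
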